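# Fundamental Limits of Distance-Based Independence Testing in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Distance correlation and many other tests of independence use the data only through Euclidean interpoint distances. Their power against nonlinear dependence deteriorates in high dimensions. Existing theory treats one statistic at a time, so it cannot tell whether the statistic or the distances are at fault. We determine what any test based on distances can detect. The components may be weakly dependent and non-Gaussian, and they carry an arbitrarily small fixed amount of Gaussian noise. For sample sizes up to any power of the dimension below one, the two distance matrices are asymptotically independent in total variation if and only if an explicit finite sum of cumulant diagrams tends to zero. One polynomial-time test, valid in finite samples, matches every other distance-based test against each individual alternative, up to a constant factor in sample size. For a fixed dependent process with stationary or periodic law, observed in dimension $p$, the exponent of $p$ in the optimal sample size is one of $0,\frac12,\frac23,\frac34,\dots,1$. Moments of order at most four determine the exponent, and every value occurs.

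## 1. Introduction

Many tests of independence between $X\in\mathbb R^p$ and $Y\in\mathbb R^q$ start from the two matrices of interpoint distances in a sample of size $n$. They include distance correlation (Székely, Rizzo and Bakirov, 2007), the Hilbert–Schmidt independence criterion (HSIC) with radial kernels (Gretton et al., 2005), graph-based tests (Friedman and Rafsky, 1983), and tests using ranks of distances (Heller, Heller and Gorfine, 2013). Their attraction is sensitivity to nonlinear dependence.

Whether this sensitivity survives in high dimensions has been a central question. Zhu et al. (2020) showed that distance correlation responds only to linear dependence when the dimensions are much larger than $n$. Gao, Fan, Lv and Shao (2021) showed that it detects a class of purely nonlinear alternatives when $p=q=o(\sqrt n)$, and left open its behavior over the full range of $(n,p,q)$. Behind these results lies a more basic question: which dependence is present in the distances at all, and how many observations are needed to find it?

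Our first contribution answers this question for weakly dependent components when $n$ is polynomially smaller than the dimensions. Theorem 1 bounds the power of the best distance-based test from both sides in terms of one explicit quantity $S_n$. The upper bound covers every kernel, bandwidth rule, graph and learned statistic, at any computational cost. Theorem 2 gives a test that is consistent whenever $S_n\to\infty$.

Our second contribution is the resulting phase diagram. Theorem 3 assigns to each fixed dependent process with stationary or periodic law an index $r\in\{0,1,\dots,\infty\}$. The optimal sample size is of exact order $p^{r/(r+1)}$ for finite $r$, and is $p^{1-o(1)}$ for $r=\infty$. Thus distances reveal some purely nonlinear dependence as soon as $n\to\infty$, however large $p$ is. Dependence that first appears in the fifth moments is invisible to them until $n$ is nearly $p$. Theorem 4 proves the same barrier for two-sample tests.

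The closest earlier works are the two papers above and Han and Shen (2021), which we review in Section 2.2. Our results differ from theirs in three ways: 1) they concern all distance-based tests; 2) optimality holds against each alternative rather than in a minimax sense; 3) we give matching necessary and sufficient conditions for detecting nonlinear dependence.

Several ideas come from other areas. Ng (2004) studied the cost of rotation invariance in learning. Kunisky, Moore and Wein (2024) used invariants indexed by graphs to analyze low-degree tests. Hsieh et al. (2026) derived total variation bounds from low-degree information plus noise in other symmetric models. Moment matching together with a Gaussian component is familiar from random matrix theory (Tao and Vu, 2011). Gram matrices with independent entries are close to Gaussian matrices in total variation only up to $n\approx p^{1/3}$ (Bubeck and Ganguly, 2018), and Chételat and Wells (2019) described larger $n$ for Gaussian entries. All our positive exponents exceed $1/3$, so we compare two non-Gaussian Gram matrices with dependent entries directly.

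Section 2 formulates the problem. Section 3 states the results and gives examples, and Section 4 discusses their limitations. The Supplementary Material contains the proofs.

## 2. Distance-based tests and their power

### 2.1. Distance-based tests

Let $(X_i,Y_i)$, $1\le i\le n$, be i.i.d. with law $P$, and let $Q$ be the product of the marginal laws of $X$ and $Y$. Put
$$D_X=(\|X_k-X_l\|)_{k,l\le n},\qquad D_Y=(\|Y_k-Y_l\|)_{k,l\le n}.$$
A possibly randomized test $\phi$ is *distance-based* if it is a function of $(D_X,D_Y)$. Equivalently, it is invariant under separate rigid motions of the two samples. Define
$$d_n=\sup_\phi\,(\mathbb E_P\phi-\mathbb E_Q\phi)=d_{\rm TV}\big(\mathcal L(D_X,D_Y),\ \mathcal L(D_X)\otimes\mathcal L(D_Y)\big).$$
Every distance-based test of level $\alpha$ has power at most $\alpha+d_n$, even if it is designed with knowledge of $P$. We call $n^*=\min\{n:d_n\ge1/2\}$ the optimal sample size.

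### 2.2. Existing power results

For i.i.d. components, the negative result of Zhu et al. (2020) applies when $p\wedge q\gg n^2$. The positive result of Gao et al. (2021, Theorem 6) applies when $n\gg p^2$ and each component of $Y$ is an even function of the corresponding component of a symmetric, $m$-dependent $X$.

Han and Shen (2021) found the exact limiting power of kernel distance correlation tests in a separable covariance model. It is governed by $n\|\Sigma_{xy}\|_F^2/(\|\Sigma_x\|_F\|\Sigma_y\|_F)$, where $\Sigma_x,\Sigma_y,\Sigma_{xy}$ are the covariance and cross-covariance matrices. They also proved that this rate is minimax optimal. Zhang, Zhang and Zhou (2023) for HSIC, and Yan and Zhang (2023) for kernel two-sample tests, showed how higher-order features become detectable as $n$ passes larger powers of the dimension. None of these results bounds $d_n$ from above for a given nonlinear alternative.

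## 3. High-dimensional distance-based inference

### 3.1. The model and the signal strength

Distances ignore translations, so we take $\mathbb EX=0$ and $\mathbb EY=0$. We call $j$ the *site* of the components $X^{(j)}$ and $Y^{(j)}$.

**Condition 1.** For some $\sigma>0$,
$$X^{(j)}=f_j(\omega)+\sigma\varepsilon_j,\qquad Y^{(j)}=g_j(\omega)+\sigma\varepsilon'_j.$$
Here $\omega=(\omega_l)_{l\in\mathbb Z}$ has independent entries, and the $\varepsilon_j,\varepsilon_j'$ are i.i.d. standard normal and independent of $\omega$. There are constants $b_k$ such that each *signal* $Z\in\{f_j(\omega),g_j(\omega)\}$ satisfies, for all integers $k,\ell\ge1$,
$$\|Z\|_{L^k}\le b_k,\qquad \big\|Z-\mathbb E(Z\mid\omega_l,\,|l-j|\le\ell)\big\|_{L^k}\le b_k\ell^{-k}.$$

**Condition 2.** For some $\delta\in(0,1)$, we have $q\le p\le q^{1/\delta}$ and $n\le q^{1-\delta}$.

Condition 1 is a near-epoch dependence assumption. It covers nonlinear functions of finitely many neighboring variables and stable ARMA processes, provided that moments of each order are uniformly bounded. The signals may be discrete, nonstationary or functions of one another, and their law may change with $(n,p,q)$.

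A *diagram* $\Gamma$ is a connected multigraph, with loops allowed and all degrees at least two, whose edges are colored $x$ or $y$. It has $v$ vertices and $e=e_x+e_y\ge v$ edges. A diagram or a vertex is *mixed* if it has edges of both colors.

Label each $x$-edge with a site of $X$ and each $y$-edge with a site of $Y$. At each vertex, take the joint cumulant of the components named by its edges, counting a loop twice. The *weight* of the labeling is the product of these cumulants, and ${\rm val}(\Gamma)$ is the sum of the weights of all labelings. Fix an integer $L\ge2/\delta$ and define
$$s_\Gamma=\frac{n^{v/2}\,|{\rm val}(\Gamma)|}{p^{e_x/2}q^{e_y/2}},\qquad S_n=\sum_{\Gamma\text{ mixed},\ e\le L}s_\Gamma,\qquad \rho=\sqrt{n/q}.$$
The sum runs over the finitely many isomorphism classes. Three kinds of diagram matter most.

| Diagram | $(v,e_x,e_y)$ | Value |
|---|---|---|
| Double edge | $(2,1,1)$ | $\Vert\Sigma_{xy}\Vert_F^2$ |
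| Triple edge | $(2,2,1)$ | $\Vert\mathbb E(X\otimes X\otimes Y)\Vert_F^2$ |
| $\Gamma_{ab}$: an $x$-cycle and a $y$-cycle sharing one vertex | $(a+b+1,\,a+1,\,b+1)$ | ${\rm cov}(X^T\Sigma_x^aX,\,Y^T\Sigma_y^bY)$ if $\Sigma_{xy}=0$ |

Below, $c$, $C$ and $n_0$ are positive constants depending only on $\sigma$, $(b_k)$, $\delta$, $L$ and, where relevant, $\alpha$. For a fixed process they may depend on its law.

### 3.2. Power of the best test

**Theorem 1.** *Under Conditions 1 and 2,*
$$d_n\le C\big(S_n+\sqrt{n/q}\big).\tag{1}$$
*If also $n\ge n_0$, then*
$$d_n\ge\frac{S_n^2}{S_n^2+C}.\tag{2}$$
*Hence, as $n\to\infty$, we have $d_n\to0$ if and only if $S_n\to0$, and $d_n\to1$ if $S_n\to\infty$.*

The double-edge term of $S_n$ has the order of the parameter of Han and Shen (2021). The other terms measure everything else that the distances contain.

Diagrams with $e\ge v+2$ contribute only $O(\rho)$, by Lemma 1. The remaining ones have degrees at most four. So if the mixed cumulants of $P$ vanish up to order four, every distance-based test has power at most $\alpha+C\sqrt{n/q}$, however strong the dependence is.

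### 3.3. A diagram test statistic

Form the contrasts $\tilde X_i=2X_{3i}-X_{3i-1}-X_{3i-2}$, and likewise $\tilde Y_i$. Their inner products are functions of the distances, because
$$\Big\langle\sum_k c_kX_k,\sum_l c'_lX_l\Big\rangle=-\frac12\sum_{k,l}c_kc_l'\|X_k-X_l\|^2\quad\text{when }\sum_k c_k=\sum_l c'_l=0.$$
Divide the contrasts into $L$ batches of size $\tilde n=\lfloor n/(3L)\rfloor$. Let $G_k^x$ and $G_k^y$ be the Gram matrices of batch $k$, divided by $\sqrt p$ and $\sqrt q$ respectively. For a mixed diagram with $e\le L$ edges, let $z$ be a primitive $e$th root of unity and put
$$H^x=\sum_{k=1}^ez^kG^x_k,\qquad H^y=\sum_{k=1}^ez^kG^y_k,\qquad W_\Gamma=\tilde n^{-v/2}\sum_\iota\ \prod_{\text{edges }uu'}H^{{\rm color}(uu')}_{\iota(u)\iota(u')}.$$
Here $\iota$ runs over injections of the vertices into $\{1,\dots,\tilde n\}$. The roots of unity cancel all cumulants of lower order, a device due to Good (1975). Our statistic is $\mathcal W=\max_\Gamma|W_\Gamma|$. It can be computed from the distances in $O(n^L)$ operations.

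To calibrate it, let $B=\lceil1/\alpha\rceil$ and take $2B$ disjoint parts of the sample, each of size $\lfloor n/(2B)\rfloor$. Compute $\mathcal W_1$ from part 1. For $2\le b\le B$, compute $\mathcal W_b$ from the $X$'s of part $b$ and the $Y$'s of part $B+b$. The *diagram test* rejects when $\mathcal W_1>\max_{b\ge2}\mathcal W_b$.

**Theorem 2.** *The diagram test has level at most $\alpha$ for every law under which $X$ and $Y$ are independent. Under Condition 1 and $n_0\le n\le q\le p$, its power is at least $1-C/S_n^2$.*

Together, Theorems 1 and 2 give optimality against each alternative. Suppose that Conditions 1 and 2 hold, $q$ is large, and some distance-based test of level $\alpha$ has power $\alpha+\eta$ for a fixed $\eta>0$. Then $S_n\ge c\eta$ by (1). Since $S_{tn}\ge\sqrt t\,S_n$ for $t\ge1$, the diagram test with $tn\in[n_0,q]$ observations has power at least $1-C/(t\eta^2)$.

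### 3.4. Phase transitions

Fix a sequence $(X^{(j)},Y^{(j)})_{j\ge1}$ that satisfies Condition 1 and whose law is invariant under a shift by some fixed number of sites. We observe its first $p=q$ sites and let $p\to\infty$. The limits $\tau_{ab}=\lim p^{-1}{\rm val}(\Gamma_{ab})$ exist; see Section A.3.

Define the *index* $r$ as the smallest integer whose condition below holds, with $r=\infty$ if there is none.

- $r=0$: some ${\rm cov}(X^{(j)},Y^{(k)})$ is nonzero, or $\tau_{00}\ne0$.
- $r=1$: some third moment involving both $X$ and $Y$ is nonzero, or $(\tau_{10},\tau_{01})\ne(0,0)$.
- $r\ge2$: $\tau_{ab}\ne0$ for some $a+b=r$.

**Theorem 3.** *Suppose that the sequences $(X^{(j)})$ and $(Y^{(j)})$ are not independent.*

(i) *Let $r<\infty$. If $n=o(p^{r/(r+1)})$, then $d_n\to0$. If $n/p^{r/(r+1)}\to\infty$, then the diagram test with $L\ge r+2$, applied to $\min(n,p)$ observations, has power tending to one. Hence $n^*\asymp p^{r/(r+1)}$.*

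(ii) *Let $r=\infty$. For each $\delta\in(0,1)$ and $n\le p^{1-\delta}$, we have $d_n\le C\sqrt{n/p}$.*

(iii) *For every $r$, one distance-based test of level $\alpha$ has power tending to one whenever $n/p\to\infty$. Hence $p^{1-o(1)}\le n^*\le Cp$ when $r=\infty$.*

### 3.5. Some specific examples

For i.i.d. pairs there are only three phases, and we can determine the exact order in the last one.

**Proposition 1.** *Let the signals $(f_j,g_j)$ be i.i.d. copies of a bounded, centered, dependent pair $(f,g)$. Then*
$$n^*\asymp\begin{cases}1&\text{if }{\rm cov}(f,g)\ne0\text{ or }{\rm cov}(f^2,g^2)\ne0,\\ \sqrt p&\text{if both vanish, and }\mathbb Ef^2g\ne0\text{ or }\mathbb Efg^2\ne0,\\ p&\text{otherwise.}\end{cases}$$
*In the last case, $d_n\le C\sqrt{n/p}$ for all $n$ and $p$.*

For example, let $(f,g)=(\cos U,\cos kU)$ with $U$ uniform on $[0,2\pi]$. The optimal sample size is of order $1$ for $k=1$, of order $\sqrt p$ for $k=2$, and of order $p$ for every $k\ge3$.

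Next take $f$ standard normal and $g=f^2-1$. This is Example 4 of Gao et al. (2021), centered and with noise added. Their guarantee for that example requires $n\gg p^2$. Here ${\rm cov}(f^2,g^2)=8$, so by Theorem 3 any $n\to\infty$ suffices for the diagram test.

Unequal variances produce all the remaining phases.

**Proposition 2.** *Every index $r\in\{0,1,\dots,\infty\}$ is attained by a dependent sequence whose signals are bounded and independent across sites.*

### 3.6. Arbitrary responses and two-sample tests

The four-moment barrier persists when $Y$ is of arbitrary type and is fully observed.

**Theorem 4.** *Suppose that the conditional laws of $X\in\mathbb R^p$ given $Y=y$ satisfy Condition 1 with common constants, and share all moments of order at most four. If $n\le p^{1-\delta}$, then every level-$\alpha$ test of independence based on $(D_X,Y_1,\dots,Y_n)$ has power at most $\alpha+C\sqrt{n/p}$.*

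When $Y$ is a group label, this covers energy distance, maximum mean discrepancy with any radial kernel, and all two-sample tests built from Euclidean graphs.

## 4. Discussions

Our results separate two causes of low power. When $S_n$ is large, the distances contain the evidence, and a test that fails can be replaced by one that succeeds. When $S_n$ is small, no choice of kernel or graph helps, and rotation invariance must be given up. The marginal statistics of Zhu et al. (2020) do exactly that.

Some questions remain. We do not find the limiting power when $S_n$ is of constant order. Outside Proposition 1, the case $r=\infty$ leaves a factor $p^{o(1)}$ undetermined. The proof of (1) uses the Gaussian noise and does not cover strong common factors. Finally, the diagram test is designed for rate optimality. Its sample splitting wastes constant factors, and we have not studied it numerically.

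---

# Supplementary Material

Section A proves the theorems, Section B proves Propositions 1 and 2, and Section C contains the lemmas. Since $\rho\ge q^{-1/2}$, we may assume that $q$ is large when proving upper bounds on total variation.

An *array* consists of $n$ independent centered rows $(X_i,Y_i)$ that satisfy Condition 1, possibly with different laws. Its *Gram pair* is
$$G=\big(p^{-1/2}(X_i^TX_k)_{i,k},\ q^{-1/2}(Y_i^TY_k)_{i,k}\big).$$
It determines $(D_X,D_Y)$. It lies in the space $\mathbb S$ of pairs of symmetric $n\times n$ matrices. We give $\mathbb S$ and its tensor powers the Frobenius norm.

Under Condition 2, set
$$m=\lceil q^{\delta/12}\rceil,\qquad\lambda=m^3\rho,\qquad J=\lceil1+3/\delta\rceil,\qquad M=\lceil4(J+4)/\delta^2\rceil.$$
Then $\rho\le q^{-\delta/2}$ and $\lambda\le8q^{-\delta/4}$, so
$$q\rho^L\le1,\qquad n^{3/2}\rho^J\le\rho,\qquad\lambda^M\le Cp^{-J-4}.\tag{A.1}$$

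A *series* is a formal sum $R=\sum_{k\ge0}R_k$ of deterministic symmetric tensors $R_k\in\mathbb S^{\otimes k}$. Series are multiplied as power series, that is, by the symmetrized tensor product. The seminorm $\|R\|=\sum_{k<M}\|R_k\|$ is submultiplicative. The *cumulant series* of $G$ is $K=\sum_{k\ge1}\kappa_k(G)/k!$, where $\kappa_k(G)$ is the $k$th cumulant tensor.

A *test function* is a smooth, compactly supported $F:\mathbb S\to[-1,1]$. Total variation is half the supremum of differences of expectations over test functions. For a given $F$, write
$$\mathcal E_G(R)=\sum_{k<M}\mathbb E\langle R_k,D^kF(G)\rangle.$$
Thus $\mathcal E_G(1)=\mathbb EF(G)$. Lemma 3 gives, uniformly in $F$,
$$|\mathcal E_G(R)|\le C\|R\|.\tag{A.2}$$

## A. Proofs of main results

### A.1. Proof of Theorem 1

The main tool is a comparison principle for Gram pairs. Let $P_i$ and $Q_i$, $i\le n$, be laws of rows. For $I\subset[p]=\{1,\dots,p\}$, define $P_i^I$ by drawing the components at sites in $I$ from $P_i$ and, independently, the other components from $Q_i$. This law satisfies Condition 1, with each $\omega_l$ replaced by a pair.

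For $\theta\in\{0,1\}^n$, consider the array whose row $i$ has law $P_i$ if $\theta_i=1$ and $Q_i$ otherwise. Let $K_{\theta,i,I}$ be its cumulant series after the law of row $i$ is changed to $P_i^I$. Put
$$\Delta_{\theta,i,I}=K_{\theta,i,I}-K_{\theta,i,\emptyset},\qquad\Delta_{\theta,i}=\Delta_{\theta,i,[p]}.$$

**Proposition 3.** *Assume Condition 2, and let $P_i$ and $Q_i$ have the same component variances. Let $\rho\le\eta\le1$. Suppose there is a chain $\emptyset=I_0\subset\dots\subset I_p=[p]$ with $|I_s|=s$ such that, for all $\theta$, $i$ and $s$,*
$$\Big\|\sum_i\Delta_{\theta,i}\Big\|\le C\eta,\qquad\|\Delta_{\theta,i}\|\le\frac{C\eta}{\sqrt n},\qquad\|\Delta_{\theta,i,I_s}\|\le C\Big(\frac\eta{\sqrt n}+\rho\Big).\tag{A.3}$$
*Then the laws of $G$ under $\bigotimes_iP_i$ and $\bigotimes_iQ_i$ are within $C\eta$ in total variation.*

The proof is in Section A.5. We apply the proposition with $P_i=P$, $Q_i=Q$ and $\eta=S_n+\rho$, which we may assume is at most one. The law $Q$ satisfies Condition 1 with two independent copies of $\omega$. Its mixed cumulants vanish, and its other cumulants equal those of $P$.

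We check (A.3) one diagram at a time, using Lemma 2. When the law of row $i$ changes, only the maps $\iota$ whose range contains $i$ are affected. There are at most $vn^{v-1}$ of them. Thus a diagram whose values change by at most $A$ contributes at most
$$CA\,n^{(v-1)/2}p^{-e_x/2}q^{-e_y/2}\tag{A.4}$$
to the norm of the change.

*Step 1: the first two bounds in (A.3).* Diagrams of one color do not depend on $\theta$. For a mixed diagram,
$${\rm val}(\Gamma,\iota)={\rm val}(\Gamma)\prod_{u\text{ mixed}}\theta_{\iota(u)}.$$
By (A.4), it contributes at most $Cs_\Gamma/\sqrt n$ to $\|\Delta_{\theta,i}\|$. Each $\iota$ is affected by at most $v$ rows, so the diagram contributes at most $Cs_\Gamma$ to $\|\sum_i\Delta_{\theta,i}\|$. If $e>L$, then $s_\Gamma\le Cq\rho^e\le C\rho$ by Lemma 1 and (A.1). This proves both bounds.

*Step 2: the chain.* Let $c_k=\sum_j\kappa(X^{(j)},X^{(j)},Y^{(k)},Y^{(k)})$ under $P$. Then $|c_k|\le C$ and $\sum_kc_k={\rm val}(\Gamma_{00})$.

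Cut $[q]$ into $O(\sqrt q)$ intervals of length at most $\lceil\sqrt q\rceil$, and order them as follows. Whenever possible, choose an unused interval whose sum of $c_k$ has sign opposite to the running total. Otherwise choose any unused interval. The running total stays $O(\sqrt q)$ until it is nonzero and no interval of opposite sign remains. From then on it moves monotonically to ${\rm val}(\Gamma_{00})$.

Add sites in this order, from left to right within each interval, and then add $q+1,\dots,p$. Every $I_s$ is a union of $O(\sqrt q)$ intervals, and
$$\Big|\sum_{k\in I_s\cap[q]}c_k\Big|\le|{\rm val}(\Gamma_{00})|+C\sqrt q.\tag{A.5}$$

*Step 3: the third bound in (A.3).* Let $I=I_s$. A cumulant of $P^I$ equals that of $P$ if all its sites lie in $I$. It equals that of $Q$ if none does, and it vanishes otherwise. By Lemma 1, labelings that meet both $I$ and its complement have total absolute weight $O(\sqrt q)$. We apply (A.4) in four cases, which cover all diagrams.

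1. *One color.* Only labelings that meet both $I$ and its complement change, so $e\ge2$ and $A\le C\sqrt q$. The contribution is at most $C\rho^{e-1}\le C\rho$.
2. *Mixed, with $e\ge\max(3,v+1)$.* Here $A\le Cq$, and the contribution is at most $C\rho^{e-2}\le C\rho$.
3. *Mixed, with $e=v$.* The diagram is a cycle. Its value is the trace of a product of covariance matrices of bounded operator norm. At least two factors are $\Sigma_{xy}$ or its transpose, with some entries possibly set to zero. Hence $A\le C\|\Sigma_{xy}\|_F^2$. The contribution is at most $C\sqrt n\,\|\Sigma_{xy}\|_F^2/\sqrt{pq}\le CS_n/\sqrt n$.
4. *The diagram $\Gamma_{00}$.* Its value under $P^I$ is $\sum_{k\in I\cap[q]}c_k+O(\sqrt q)$. By (A.5), the contribution is at most $C(S_n/\sqrt n+p^{-1/2})$.

Thus (A.3) holds, and (1) follows.

*Step 4: proof of (2).* By Lemma 5, some $\Gamma$ has $\mu=\mathbb E_PW_\Gamma$ with $|\mu|\ge cS_n$. Also $\mathbb E_QW_\Gamma=0$, and both variances are at most $C$. Let $P'$ and $Q'$ be the two laws of $(D_X,D_Y)$. The Cauchy–Schwarz inequality gives
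$$|\mu|^2=\Big|\int(W_\Gamma-\tfrac\mu2)\,d(P'-Q')\Big|^2\le2d_n\int|W_\Gamma-\tfrac\mu2|^2\,d(P'+Q')\le d_n(|\mu|^2+4C).$$
This proves (2). ∎

### A.2. Proof of Theorem 2

Under independence, $\mathcal W_1,\dots,\mathcal W_B$ are i.i.d. The first is therefore strictly largest with probability at most $1/B\le\alpha$.

Under $P$, each $\mathcal W_b$ with $b\ge2$ is computed from a sample from $Q$, so $\mathbb E\mathcal W_b^2\le C$ by Lemma 5. On part 1, some $W_\Gamma$ has bounded variance and a mean of modulus at least $cS_{\lfloor n/(2B)\rfloor}\ge c'S_n$. By Chebyshev's inequality,
$$\mathcal W_1>c'S_n/2>\max_{b\ge2}\mathcal W_b$$
outside an event of probability at most $C/S_n^2$. ∎

### A.3. Proof of Theorem 3

Group the labelings of $\Gamma$ by their smallest site. Periodicity and Lemma 1 give ${\rm val}(\Gamma)=p\,u(\Gamma)+O(1)$ for a constant $u(\Gamma)$. Hence
$$s_\Gamma=|u(\Gamma)|\,n^{v/2}p^{1-e/2}+O(\rho^e).$$
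Diagrams with $e\ge v+2$ contribute $O(\rho)$. If $e=v+1$, the main term is
$$|u(\Gamma)|\,\big(n/p^{1-1/v}\big)^{v/2}.\tag{A.6}$$

Suppose that $r\ge1$, and that $\Gamma$ is mixed with $e\le v+1$ and $u(\Gamma)\ne0$. Since $\Sigma_{xy}=0$, the diagram has a mixed vertex of degree at least three. The degrees exceed two by a total of $2(e-v)$. So $e=v+1$, and there are two possibilities.

- Two vertices have degree three. Then $v\ge2$ and a mixed third moment is nonzero, so $r=1$.
- One vertex has degree four. All other vertices have degree two and are not mixed, so $\Gamma=\Gamma_{ab}$ with $\tau_{ab}\ne0$ and $a+b=v-1$.

In both cases $v\ge r+1$. If $r=\infty$, no such diagram exists, so $S_n\le C\rho$ and (1) gives (ii). If $1\le r<\infty$ and $n=o(p^{r/(r+1)})$, then (A.6) tends to zero. Now (1), with $\delta=1/(r+2)$, gives $d_n\to0$. For $r=0$ this assertion is vacuous.

Conversely, let $r<\infty$. If a cross-covariance is nonzero, the double edge has $s_\Gamma\ge cn$. Otherwise some mixed diagram has $v=r+1$, $e=r+2$ and $u(\Gamma)\ne0$. It is either some $\Gamma_{ab}$ or a triple edge, whose value is the sum of squares of the corresponding mixed third moments. Theorem 2 and (A.6) complete the proof of (i).

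For (iii), let $P_n$ be the empirical measure and define
$$A(P_n)=\sup_{H,H'}\big|P_n(H\times H')-P_n(H\times\mathbb R^p)\,P_n(\mathbb R^p\times H')\big|,$$
where $H$ and $H'$ range over half-spaces. This statistic is invariant under separate rigid motions, so it is distance-based.

The sets involved form a class of Vapnik–Chervonenkis dimension $O(p)$. Over a class of dimension $V$, the expected uniform deviation of $P_n$ from $P$ is at most $C\sqrt{V/n}$ (van der Vaart and Wellner, 1996, Theorems 2.6.4 and 2.14.1). So $\mathbb E|A(P_n)-A(P)|\le C_1\sqrt{p/n}$ for every law, with an absolute constant $C_1$. By Markov's inequality, the test that rejects when $A(P_n)>C_1\alpha^{-1}\sqrt{p/n}$ has level at most $\alpha$.

Under the alternative, some finite sections of the two sequences are dependent. By uniqueness of characteristic functions, so are two fixed linear forms in them. Thus $A(P)\ge c$ for all large $p$, and the power tends to one when $n/p\to\infty$. ∎

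### A.4. Proof of Theorem 4

By convexity of total variation, it suffices to compare the laws of $D_X$ given any two response vectors $(y_i)$ and $(y_i')$. Let $P_i$ and $Q_i$ be the laws of $X$ given $y_i$ and $y_i'$. To fit the notation, complete each row with an independent $N(0,\sigma^2I_p)$ vector, so that $q=p$.

We apply Proposition 3 with $\eta=\rho$ and $I_s=[s]$. A diagram with a vertex of degree at least five has $e\ge v+2$ and values $O(p)$. It contributes $O(\rho/\sqrt n)$ to each $\|\Delta_{\theta,i,I}\|$ and $O(\rho)$ to $\|\sum_i\Delta_{\theta,i}\|$. Every other diagram contributes nothing to $\Delta_{\theta,i}$. It enters $\Delta_{\theta,i,I_s}$ only through labelings that meet both sides of the cut, and these have total absolute weight $O(1)$. So (A.4) gives (A.3). ∎

### A.5. Proof of Proposition 3

We change a row one site at a time, and carry along a differential operator that accounts for the changes still to come. We then average over the set of changed rows.

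*Step 1: truncation.* Replace each signal at site $j$ by its conditional expectation given the $\omega_l$ of its row with $|l-j|\le m$. Condition 1 is preserved, by Jensen's inequality. For any fixed $k$, the Gaussian noise ensures that the law of the data moves by at most $C\sqrt{np}\,m^{-k}$ in total variation. Each cumulant series moves by at most $C(n^2p)^Mm^{-k}$. For large $k$ both bounds are $O(p^{-2})$, so (A.3) is preserved. We may therefore work with the truncated signals.

*Step 2: one row.* Fix $\theta$, $i$ and a test function $F$. Let $G_s$ be the Gram pair when row $i$ has law $P_i^{I_s}$, and let $K_s$ be its cumulant series. Couple these arrays so that consecutive ones differ at one site of row $i$.

Put $h_s=K_s-K_{s-1}$. Its term of degree one vanishes because the variances agree. Only labelings that use the new site contribute to $h_s$, so Lemma 1 and (A.4) give
$$\|(h_s)_e\|\le C\rho^e,\qquad\sum_{s=1}^p\|h_s\|\le C\sqrt n.\tag{A.7}$$
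For the second bound, note that each labeling is counted at most $e$ times. A diagram with a $y$-edge thus contributes at most $Cn^{(e-1)/2}q^{1-e/2}$, and any other diagram at most $Cn^{(e-1)/2}p^{1-e/2}$. Both are at most $C\sqrt n$, since $e\ge2$.

Let $a_s=K_p-K_s$ and $R^{(s)}=\sum_{j=0}^Ja_s^j/j!$. By (A.7), $\|(a_s)_e\|\le Cp\rho^e$, and so $\|R^{(s)}_k\|\le Cp^J\lambda^k$. Lemma 4 and (A.1) give
$$\mathcal E_{G_s}(R^{(s)})=\mathcal E_{G_{s-1}}\big(R^{(s)}\exp(h_s)\big)+O(p^{-3}).$$
Since $a_{s-1}=a_s+h_s$,
$$R^{(s)}\exp(h_s)-R^{(s-1)}=\sum_{j\le J,\ j+l>J}\frac{a_s^jh_s^l}{j!\,l!}.$$
By (A.3) and (A.7), this has seminorm at most $C\|h_s\|(\eta/\sqrt n+\rho)^J$. Sum over $s$, using (A.2), (A.7) and $R^{(p)}=1$:
$$\mathbb EF(G_p)=\mathcal E_{G_0}(R^{(0)})+O\big(\sqrt n\,(\eta/\sqrt n+\rho)^J+p^{-2}\big).$$
The error is $O(\eta/n)$, by (A.1) and $J\ge3$. Moreover $a_0=\Delta_{\theta,i}$ and $\|a_0\|^2\le C\eta/n$. Hence
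$$\mathbb EF(G_p)-\mathbb EF(G_0)=\mathcal E_G(\Delta_{\theta,i})+O(\eta/n)\tag{A.8}$$
with $G=G_0$. Running the chain backwards proves (A.8) with $G=G_p$ as well.

*Step 3: all rows.* Let $G^\theta$ be the Gram pair of the array indexed by $\theta$, and put $\Psi(\theta)=\mathbb EF(G^\theta)$. Under $\mathbb E_t$, let the $\theta_i$ be i.i.d. Bernoulli$(t)$. Then
$$\frac d{dt}\mathbb E_t\Psi(\theta)=\mathbb E_t\sum_i\big(\Psi(\theta)|_{\theta_i=1}-\Psi(\theta)|_{\theta_i=0}\big)=\mathbb E_t\,\mathcal E_{G^\theta}\Big(\sum_i\Delta_{\theta,i}\Big)+O(\eta).$$
In each summand we used (A.8) at the endpoint that has the law of $G^\theta$. By (A.2) and (A.3), the derivative is $O(\eta)$. Integrate over $t\in[0,1]$ and take the supremum over $F$. ∎

## B. Proofs of Propositions 1 and 2

### B.1. Proof of Proposition 1

Here every $\tau_{ab}$ is a positive multiple of $\tau_{00}={\rm cov}(f^2,g^2)-2\,{\rm cov}(f,g)^2$. The three cases are therefore $r=0$, $1$ and $\infty$. By Theorem 3, it remains to prove the bound on $d_n$ in the last case. We may take $\sigma=1$ and $n\le cp$ for a small constant $c$.

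Change the $p$ sites from $P$ to $Q$ one at a time, in all rows at once. By (C.1) below, the other $p-1$ sites contribute to the two unnormalized Gram matrices a pair of independent Wishart matrices with $p-1-n$ degrees of freedom, plus a term independent of that pair. So one change costs at most the total variation distance between the two laws of
$$(\mathbf f\vartheta^T+E,\ \mathbf g\vartheta'^T+E').$$
Here $\mathbf f,\mathbf g\in\mathbb R^n$ are the signals at the current site, $\vartheta,\vartheta'$ are independent uniform unit vectors in $\mathbb R^{p-n}$, and $E,E'$ are independent standard Gaussian matrices. Indeed, by rotation invariance, the Gram matrices of this pair are distributed as the contribution of the current site plus the Wishart pair.

We use the second-moment calculation for a random direction, as in Diakonikolas, Kane and Stewart (2017). Relative to the law of $(E,E')$, the squared $L^2$ distance between the two densities is
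$$\mathbb E\,[A_{PP}^n-2A_{PQ}^n+A_{QQ}^n],\qquad A_{PQ}(u,w)=\mathbb E\exp(uff'+wgg').\tag{B.1}$$
Here $u,w$ are independent first coordinates of uniform unit vectors in $\mathbb R^{p-n}$. The subscripts give the laws of the independent signal pairs $(f,g)$ and $(f',g')$.

Let $t=|u|+|w|$ and $c_{kl}={\rm cov}(f^k,g^l)$. All three functions $A$ lie in $(0,\exp(Ct^2)]$, and
$$B_1:=A_{PQ}-A_{QQ}=\sum_{k,l}c_{kl}\,\mathbb Ef^k\,\mathbb Eg^l\,\frac{u^kw^l}{k!\,l!},\qquad B_2:=A_{PP}-2A_{PQ}+A_{QQ}=\sum_{k,l}c_{kl}^2\frac{u^kw^l}{k!\,l!}.$$
We have $c_{kl}=0$ if $kl=0$, if $k+l\le3$, or if $k=l=2$. Thus $B_1,B_2=O(t^4)$. By Taylor's formula, the integrand in (B.1) equals
$$nA_{QQ}^{n-1}B_2+O\big(n^2t^8\exp(Cnt^2)\big).$$

The terms of $B_2$ of degree four are odd in both variables, and those of degree five are odd in one. Also $A_{QQ}=a(u)b(w)$, where centering gives
$$a(u)^{n-1}-a(-u)^{n-1}=O\big(n|u|^3\exp(Cnu^2)\big),$$
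and likewise for $b$. Averaging over the signs of $u$ and $w$, we bound (B.1) by
$$C\,\mathbb E\big[(nt^6+n^2t^8+n^3t^{10})\exp(Cnt^2)\big]\le Cn/p^3.$$
The last step uses that $\sqrt p\,t$ is sub-Gaussian and $n\le cp$. Each of the $p$ changes therefore costs at most $C\sqrt n\,p^{-3/2}$. ∎

### B.2. Proof of Proposition 2

The pair $(\cos U,\cos3U)$ gives $r=\infty$. For finite $r$, take independent sites with period $r+1$. At position $j\in\{0,\dots,r\}$ of each period, let
$$f=s\sqrt{2(j+1)}\,A,\qquad g=s'A'.$$
Here $s,s'$ are independent random signs, and $(A,A')$ is an independent pair of Bernoulli$(1/2)$ variables with covariance $\eta(-1)^j\binom rj/(j+1)$, for a small $\eta>0$.

Mixed moments of order at most three vanish by symmetry. The variance of $Y^{(j)}$ is constant, so $\tau_{ab}$ is a nonzero multiple of
$$\sum_{j=0}^r(-1)^j\binom rj(j+1+\sigma^2)^a.$$
This $r$th difference vanishes for $a<r$ and is nonzero for $a=r$. Hence the index is $r$. ∎

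## C. Some key lemmas and their proofs

### C.1. Lemma 1 and its proof

**Lemma 1.** *Let each vertex of a fixed diagram $\Gamma$ use the cumulants of some law satisfying Condition 1. For every $k$, a labeling whose sites have diameter $D$ has absolute weight at most $C_k(1+D)^{-k}$. With $k=e+2$, the sum of these bounds is*

- *$O(1)$ over labelings whose sites span an interval containing a given integer;*
- *$O(N)$ over labelings that meet both a union of $N$ intervals and its complement;*
- *$O(p)$ over all labelings, and $O(q)$ if $\Gamma$ has a $y$-edge.*

*Moreover, the covariance matrix of such a law has bounded operator norm.*

*Proof.* Consider $l$ components whose sites have diameter $D$. Two consecutive sites are at least $D/l$ apart. For large $D$, replace each signal by its conditional expectation given the $\omega$'s within distance $\lfloor D/(3l)\rfloor$ of its site. The components then split into two independent groups, so their joint cumulant vanishes. By multilinearity and Hölder's inequality, the original cumulant is $O((1+D)^{-k})$ for every $k$. In particular, covariance matrices have bounded absolute row sums.

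In a connected diagram labeled with diameter $D$, the sites at some vertex have diameter at least $D/v$. This bounds the weight. At most $(2D+1)^e$ labelings of diameter $D$ span a given integer, which gives the first sum. The other sums follow from it by summing over endpoints or over sites. ∎

### C.2. Lemma 2 and its proof

Let $\iota$ map the vertices of $\Gamma$ to rows. Write ${\rm val}(\Gamma,\iota)$ for the value obtained when vertex $u$ uses the cumulants of row $\iota(u)$. If the edges are numbered and oriented, let $E_{\Gamma,\iota}$ be the tensor product, over edges $uu'$, of the matrix unit at position $(\iota(u),\iota(u'))$ in the matrix of that edge's color. For fixed $\Gamma$, these tensors are orthonormal.

**Lemma 2.** *For any array,*
$$\kappa_e(G)=\sum_\Gamma p^{-e_x/2}q^{-e_y/2}\sum_\iota{\rm val}(\Gamma,\iota)\,E_{\Gamma,\iota},$$
*where $\Gamma$ runs over diagrams with $e$ numbered and oriented edges, and $\iota$ over all maps from the vertices to $[n]$.*

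*Proof.* Each Gram entry is a normalized sum, over sites, of products of two components. By the formula of Leonov and Shiryaev (1959), the joint cumulant of $e$ such products is a sum over the partitions of the $2e$ factors that connect all $e$ pairs. Each partition contributes the product of the cumulants of its blocks. A block contributes zero if it is a singleton or meets two different rows. Regard the pairs as edges and the blocks as vertices, and let $\iota$ record the row of each block. ∎

### C.3. Lemma 3 and its proof

**Lemma 3.** *Assume Condition 2, with $q$ large. Let $T\in\mathbb S^{\otimes k}$, $k\le M$, and $\xi\in\mathbb S$ be random. Suppose they are functions of the $\omega$'s, of the noise at a fixed set of at most $q/2$ sites, and of additional independent variables. Then, for every test function $F$,*
$$|\mathbb E\langle T,D^kF(G+\xi)\rangle|\le C\,\mathbb E\|T\|.$$

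*Proof.* The case $k=0$ is immediate. For $k\ge1$, condition on everything except the noise at the remaining sites.

Let $Z$ be a fixed $n\times N$ matrix with $N>n$, and let $E$ be standard Gaussian of the same size. A rotation on the right turns $Z$ into $(Z_0,0)$, with $Z_0$ square. Hence
$$(Z+\sigma E)(Z+\sigma E)^T\overset{d}{=}(Z_0+\sigma E_0)(Z_0+\sigma E_0)^T+\sigma^2V,\tag{C.1}$$
where $V$ is a standard Wishart matrix with $N-n$ degrees of freedom, independent of the Gaussian matrix $E_0$.

Apply this to both Gram matrices, and split each Wishart matrix into independent summands. Conditionally, $G+\xi$ has the law of a sum $V_0+V_1+\dots+V_k$ of independent terms. For $l\ge1$,
$$V_l=\sigma^2(p^{-1/2}V_l^x,\ q^{-1/2}V_l^y),$$
where $V_l^x$ and $V_l^y$ are independent Wishart matrices with at least $cp$ and $cq$ degrees of freedom, respectively.

With $\nu\ge2n+6$ degrees of freedom, the Wishart density is $w(V)\propto(\det V)^{(\nu-n-1)/2}\exp(-{\rm tr}V/2)$. Extended by zero, it is twice continuously differentiable on the symmetric matrices. By von Rosen (1988),
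$$\mathbb EV^{-2}=\frac{\nu-1}{(\nu-n)(\nu-n-1)(\nu-n-3)}I.$$
So, for every symmetric direction $\Theta$,
$$\mathbb E(\partial_\Theta\log w)^2=\frac{\nu-n-1}2\,\mathbb E\,{\rm tr}(V^{-1}\Theta V^{-1}\Theta)\le\frac{\nu-n-1}2\,\mathbb E\,{\rm tr}(\Theta V^{-2}\Theta)\le\frac C\nu\|\Theta\|^2.$$

Let $\psi_l$ be minus the gradient of the log-density of $V_l$, evaluated at $V_l$. The $\psi_l$ are independent and centered. By the last display and the scaling of $V_l$, their covariance operators are at most $CI$. Integrating by parts once in each of $V_1,\dots,V_k$ gives, conditionally,
$$\mathbb E\langle T,D^kF(G+\xi)\rangle=\mathbb E\big[F(V_0+\dots+V_k)\,\langle T,\psi_1\otimes\dots\otimes\psi_k\rangle\big].$$
The last inner product has second moment at most $C^k\|T\|^2$. Apply the Cauchy–Schwarz inequality and remove the conditioning. ∎

### C.4. Lemma 4 and its proof

Call $\zeta_{ij}=(\omega_{ij},\varepsilon_{ij},\varepsilon_{ij}')$ the *seed* of row $i$ at site $j$. The next proof iterates a resampling formula for covariances, in the spirit of Chatterjee (2008) and Nourdin and Peccati (2010).

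**Lemma 4.** *Assume Condition 2, with $q$ large. Consider two arrays built from the same seeds, in which each signal depends only on the $\omega$'s of its row within distance $m$ of its site. Suppose they differ only at one site $j_0$ of one row. Let $G,G'$ be their Gram pairs and $K,K'$ their cumulant series. If $\|R_k\|\le A\lambda^k$ for all $k<M$, then*
$$\big|\mathcal E_{G'}(R)-\mathcal E_G\big(R\exp(K'-K)\big)\big|\le CAq\lambda^M.$$

*Proof.* Take $A=1$. Call a random tensor $T$ of order $k$ *local* if it depends only on seeds at sites within $Cm$ of $j_0$, and $(\mathbb E\|T\|^t)^{1/t}\le C_t\lambda^k$ for every $t\ge1$. Call a linear functional of $F$ *negligible* if it vanishes on polynomials of degree less than $M$ and is $O(q\lambda^M)$ uniformly over test functions. The identities below hold for both kinds of $F$.

*Step 1: expansion of a local term.* Let $T$ be local of order $k<M$. Order the $O(nm)$ seeds in its window, and write $T-\mathbb ET=\sum_\beta Z_\beta$ as a sum of Doob martingale differences. Let $G+\xi_\beta$ be the Gram pair after seed $\beta$ is replaced by an independent copy.

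This pair does not depend on seed $\beta$, and $Z_\beta$ has mean zero in that seed. Therefore
$$\mathbb E\langle T-\mathbb ET,D^kF(G)\rangle=\sum_\beta\mathbb E\langle Z_\beta,\,D^kF(G)-D^kF(G+\xi_\beta)\rangle.$$
Taylor's formula gives
$$\mathbb E\langle T,D^kF(G)\rangle=\langle\mathbb ET,\mathbb ED^kF(G)\rangle+\sum_{l=1}^{M-k-1}\mathbb E\langle T^{(l)},D^{k+l}F(G)\rangle+{\rm Rem},\tag{C.2}$$
where
$$T^{(l)}=-\frac1{l!}\,\mathbb E\Big[\sum_\beta Z_\beta\otimes\xi_\beta^{\otimes l}\,\Big|\,\zeta\Big],$$
$${\rm Rem}=-\sum_\beta\int_0^1\frac{(1-s)^{M-k-1}}{(M-k-1)!}\,\mathbb E\langle Z_\beta\otimes\xi_\beta^{\otimes(M-k)},D^MF(G+s\xi_\beta)\rangle\,ds.$$

We claim that $T^{(l)}$ is local and that Rem is negligible. Let $U$ be the largest absolute entry of any $\xi_\beta$. There are $O(q^3)$ entries that can be nonzero, and each has $L^t$ norm at most $C_tmq^{-1/2}$. Taking $t\ge36/\delta$, we obtain $\|U\|_{L^t}\le C_tm^2q^{-1/2}$, and hence the same bound for every $t$.

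If seed $\beta$ belongs to observation $i$, then $\xi_\beta$ is supported on row and column $i$ of the two matrices. Thus $\|\xi_\beta\|^2\le4nU^2$. For seeds of different observations, $|\langle\xi_\beta,\xi_{\beta'}\rangle|\le4U^2$. Every row sum of the symmetric matrix $(|\langle\xi_\beta,\xi_{\beta'}\rangle|^l)$ is therefore at most
$$Cm(nU^2)^l+CnmU^{2l}\le Cm(nU^2)^l.$$
It follows that
$$\Big\|\sum_\beta Z_\beta\otimes\xi_\beta^{\otimes l}\Big\|^2\le Cm(nU^2)^l\sum_\beta\|Z_\beta\|^2.$$

For martingales in a Hilbert space and $1<t<\infty$, the $L^t$ norm of $(\sum_\beta\|Z_\beta\|^2)^{1/2}$ is at most $C_t$ times that of $\|\sum_\beta Z_\beta\|$, with $C_t$ free of the dimension (Burkholder, 1988). With the inequalities of Jensen and Hölder, this gives
$$(\mathbb E\|T^{(l)}\|^t)^{1/t}\le C_t\,m^{1/2}(m^2\rho)^l\lambda^k\le C_t\lambda^{k+l}.$$
The window of $T^{(l)}$ exceeds that of $T$ by at most $2m$ on each side, so $T^{(l)}$ is local.

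The window contains fewer than $q/2$ sites, so Lemma 3 applies to each term of Rem. It gives $|{\rm Rem}|\le Cnm\lambda^M\le Cq\lambda^M$. Since Rem involves only $D^MF$, it is negligible.

*Step 2: identification of the coefficients.* Write
$$\Lambda(F)=\mathcal E_{G'}(R)-\mathcal E_G\big(R\exp(K'-K)\big).$$
The difference $G'-G$ is local of order one. Lemmas 1 and 2 give $\|(K'-K)_e\|\le C\rho^e$, so the term of degree $k$ in $R\exp(K'-K)$ has norm at most $C\lambda^k$.

Expand each $D^kF(G')$ around $G$ up to total order $M$, and bound the remainders by Lemma 3. Up to a negligible functional, $\Lambda(F)$ then equals $\sum_{k<M}\mathbb E\langle T_k,D^kF(G)\rangle$ with each $T_k$ local. Apply (C.2) successively for $k=0,1,\dots,M-1$. This yields deterministic tensors $c_k$, not depending on $F$, such that
$$\Lambda(F)=\sum_{k<M}\langle c_k,\mathbb ED^kF(G)\rangle+\text{a negligible functional}.$$
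We may take the $c_k$ symmetric.

Now let $F$ be a polynomial of degree less than $M$. Since $\exp(K)$ is the moment series of $G$, both terms of $\Lambda(F)$ equal $\sum_k\langle(R\exp K')_k,D^kF(0)\rangle$. Thus $\Lambda(F)=0$. Taking $F$ homogeneous of degrees $0,1,\dots,M-1$ in turn shows that $c_0=c_1=\dots=c_{M-1}=0$. Hence $\Lambda$ is negligible. ∎

### C.5. Lemma 5 and its proof

**Lemma 5.** *Assume Condition 1 and $n_0\le n\le q\le p$. Under both $P$ and $Q$, every statistic $W_\Gamma$ of Section 3.3 satisfies $\mathbb E|W_\Gamma-\mathbb EW_\Gamma|^2\le C$. Moreover, $\mathbb E_QW_\Gamma=0$ and $\max_\Gamma|\mathbb E_PW_\Gamma|\ge cS_n$.*

*Proof.* The contrasts satisfy Condition 1 with modified constants. Their cumulants of order $k\ge2$ are those of $(X,Y)$ multiplied by $2^k+2(-1)^k>0$. So the value $\widetilde{\rm val}(\Gamma)$ for the contrasts is a fixed positive multiple of ${\rm val}(\Gamma)$.

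Let $G$ be the Gram pair of one batch, and put $H=(H^x,H^y)$. Then $W_\Gamma=\langle t_\Gamma,H^{\otimes e}\rangle$, where $t_\Gamma=\tilde n^{-v/2}\sum_{\iota\text{ injective}}E_{\Gamma,\iota}$ has norm at most one. The joint cumulant tensor of $l$ copies of $H$ and $l'$ copies of $\bar H$ is
$$\Big(\sum_{k=1}^ez^{k(l-l')}\Big)\kappa_{l+l'}(G).\tag{C.3}$$

*The mean.* By (C.3), the cumulants of $H$ of order less than $e$ vanish, so $\mathbb EH^{\otimes e}=e\,\kappa_e(G)$. Lemma 2 gives
$$\mathbb EW_\Gamma=e\,\frac{\tilde n(\tilde n-1)\cdots(\tilde n-v+1)}{\tilde n^{v/2}p^{e_x/2}q^{e_y/2}}\Big(\widetilde{\rm val}(\Gamma)+\sum_{\Gamma'}\widetilde{\rm val}(\Gamma')\Big),$$
where $\Gamma'$ runs over the diagrams obtained by splitting vertices of $\Gamma$. Each $\Gamma'$ is mixed, with the same edges and more vertices.

Under $Q$ all these values vanish. Under $P$, we get $|\mathbb EW_\Gamma|\ge cs_\Gamma-Cn^{-1/2}S_n$. Choosing $\Gamma$ with the largest $s_\Gamma$ gives $|\mathbb EW_\Gamma|\ge cS_n$ for $n\ge n_0$.

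*The variance.* Expand $\mathbb E(H^{\otimes e}\otimes\bar H^{\otimes e})$ in cumulants, over partitions of the $2e$ positions. By (C.3), a block inside one half contributes zero unless it is the whole half. The partition into the two halves gives $|\mathbb EW_\Gamma|^2$. In every other contributing partition, each block meets both halves. Its contribution is at most $\|t_\Gamma\|^2$ times a product of operator norms. It therefore suffices to bound $\kappa_{l+l'}(G)$ as an operator from $l$-tensors to $l'$-tensors, for $l,l'\ge1$.

Consider one diagram $\Gamma_0$ in Lemma 2, with $e_0=l+l'$ edges and $v_0$ vertices. Suppose that $s$ vertices meet both the first $l$ edges and the last $l'$ edges. The operator $\sum_\iota E_{\Gamma_0,\iota}$ is a direct sum, over the rows assigned to those $s$ vertices, of all-ones matrices with $\tilde n^{v_0-s}$ entries. Its norm is $\tilde n^{(v_0-s)/2}$.

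Connectedness gives $s\ge1$. If $v_0=e_0$, the diagram is a cycle and $s\ge2$. Hence $v_0-s\le e_0-2$ in all cases. By Lemma 1, the diagram contributes at most $C(\tilde n/q)^{(e_0-2)/2}$ if it has a $y$-edge, and at most $C(\tilde n/p)^{(e_0-2)/2}$ otherwise. Both are bounded, since $\tilde n\le q\le p$. ∎
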